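\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\exc}{exc}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\clawconstant}{c_{\mathrm{claw}}}

\title{Short Proofs of Sharper Bounds for\\ Unavoidable Claws in Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $u(n)$ for the greatest $k$ such that all tournaments of order $n$ contain all $n$-vertex claws with at most $k$ branches, and put $\clawconstant=\limsup_{n\to\infty}u(n)/n$. Ai and Lan recently showed that $2/5\le\clawconstant\le10/21$. We give simpler proofs of both of their theorems, and these proofs yield $5/12\le\clawconstant\le17/36$. For the lower bound we root the claw at the first vertex of a median order and combine three linear inequalities. For the upper bound we reverse two sets of arcs in a cyclic triple of transitive tournaments. The only result that these proofs assume is Hall's theorem.
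\end{abstract}

\section{Introduction}\label{sec:intro}

Call an oriented graph of order $n$ \emph{$n$-unavoidable} when it embeds in all tournaments of order $n$, and \emph{$n$-avoidable} when it does not. The directed path is unavoidable by a theorem of R\'edei \cite{Redei}. Saks and S\'os \cite{SaksSos} considered what happens when several directed paths leave a common vertex.

Given a partition $\lambda=(\lambda_1,\ldots,\lambda_k)$ of $n-1$, the \emph{claw} $C(\lambda)$ consists of $k$ directed paths of lengths $\lambda_1,\ldots,\lambda_k$ which start at one vertex and are otherwise disjoint. We call this vertex the \emph{root}, the paths the \emph{branches}, and $k$ the \emph{degree}. Exponents record multiplicities of parts, as in $C(3^r,2^s)$. The \emph{excess} $\exc(\lambda)=\sum_i\max\{\lambda_i-2,0\}$ counts the vertices of the claw at distance at least $3$ from the root.

Denote by $u(n)$ the greatest $k$ for which all $n$-vertex claws of degree at most $k$ are $n$-unavoidable, and put $\clawconstant=\limsup_{n\to\infty}u(n)/n$. The conjecture of Saks and S\'os that $u(n)\ge\floor{n/2}$ was refuted by Lu, who established the lower bounds $1/4$ and $3/8$ and the upper bound $25/52$ for $\clawconstant$ \cite{Lu1991,Lu1993,Lu1996}. Lu, Wang and Wong \cite{LuWangWong} narrowed the range to $[19/50,11/23]$. The best previous results that we know of are the two theorems of Ai and Lan \cite{AiLan}. The first says that $u(n)\ge\floor{2n/5}$ for $n\ge5$. The second says that if $n=21m+\ell\ge441$ with $0\le\ell\le20$, then $C(3^{m-\ell-1},2^{9m+2\ell+1})$ is $n$-avoidable, so that $u(n)\le10m+\ell-1$. We give short proofs of both, in the following stronger forms.

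\begin{theorem}\label{thm:lower}
If $n\ge3$, then all $n$-vertex claws of degree at most $\floor{(5n+2)/12}$ are $n$-unavoidable.
\end{theorem}

\begin{theorem}\label{thm:upper}
For all integers $d\ge1$ and $n\ge18d+3$, some tournament of order $n$ has no spanning claw of excess less than $d$. Hence $u(n)\le\floor{(17n+2)/36}$ for $n\ge21$.
\end{theorem}

Theorem~\ref{thm:lower} contains the first theorem of Ai and Lan because $(5n+2)/12>2n/5$. Their second theorem follows from Theorem~\ref{thm:upper} with $d=m$, because $21m+\ell\ge18m+3$ and their claw has excess $m-\ell-1<m$. In the limit we get the following.

\begin{corollary}\label{cor:interval}
The constant $\clawconstant$ satisfies $\frac5{12}\le\clawconstant\le\frac{17}{36}$.
\end{corollary}

As in \cite{AiLan}, the substance of the lower bound is the existence of one spanning claw with short branches.

\begin{theorem}\label{thm:structural}
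Every tournament of order $n\ge3$ has a spanning claw of degree at least $(n-1)/2$ in which all branches have length at most $3$ and at most $\floor{(n-3)/6}$ have length $3$.
\end{theorem}

To build such a claw with root $v$, one distributes $N^-(v)$ among the vertices of $N^+(v)$, at most two to each. The number of long branches is governed by the Hall deficiency of the arcs from $N^+(v)$ to $N^-(v)$. Ai and Lan take $v$ of maximum outdegree. When its deficiency is too large, they locate a second root in a subtournament, build a claw there, and absorb the remaining vertices in two stages, controlling the process by nonlinear estimates. We take $v$ to be the first vertex of a median order. Three linear inequalities then show that its deficiency is at most $(n-3)/6$, so the case of large deficiency never arises. This use of median orders is modelled on the work of Havet and Thomass\'e \cite{HavetThomasse}. In particular, the device of cutting the order into intervals in Lemma~\ref{lem:interval} is adapted from their proof of the second neighbourhood theorem for tournaments. Theorem~\ref{thm:lower} is then deduced through the dominance order, as in \cite{AiLan}.

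For the upper bound we keep the obstruction used by Ai and Lan, namely large Hall deficiency at every vertex. They obtain it by blowing up a weighted $12$-vertex tournament, found by computer and specified by a table. We observe that their example is built from three transitive tournaments by two rules. These rules define a tournament of order $18d+3$ with deficiency at least $d$ everywhere, and no adjacency table or blow-up lemma is needed. Section~\ref{sec:bottleneck} records the consequences for two parameters introduced in \cite{AiLan}.

\section{Preliminaries}\label{sec:prelim}

In a tournament, $N^+(v)$ and $N^-(v)$ are the sets of outneighbours and inneighbours of $v$, and $Y\to X$ means that $y\to x$ for all $y\in Y$ and $x\in X$. For $Y\subseteq N^-(v)$, put
\[
\Gamma_v(Y)=\{p\in N^+(v):\ p\to y\text{ for some }y\in Y\}.
\]
The \emph{Hall deficiency} at $v$ is the maximum of $|Y|-|\Gamma_v(Y)|$ over all such $Y$.

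A \emph{median order} is a linear order of the vertices with as many forward arcs as possible. Every interval $I$ of a median order has the following property.
\begin{itemize}
\item[(M)] At least half of the other vertices of $I$ are outneighbours of its first vertex, and at least half of the other vertices of $I$ are inneighbours of its last vertex.
\end{itemize}
Indeed, if either statement failed, moving the vertex concerned to the opposite end of $I$ would increase the number of forward arcs.

Partitions are written in nonincreasing order and padded with zeros. For partitions of the same integer, $\lambda\succeq\mu$ means that $\lambda_1+\cdots+\lambda_j\ge\mu_1+\cdots+\mu_j$ for all $j$. The next lemma is due to Saks and S\'os \cite{SaksSos}; a proof is included for completeness.

\begin{lemma}\label{lem:dominance}
If $\lambda\succeq\mu$, then every tournament containing $C(\mu)$ contains $C(\lambda)$.
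\end{lemma}

\begin{proof}
Let $p_1\cdots p_a$ and $q_1\cdots q_b$ be two branches with the root omitted, where $a\ge b\ge1$. If $p_b\to q_b$, move $q_b$ to the position just after the last $p_i$ with $p_i\to q_b$. Otherwise replace the two paths by $q_1\cdots q_bp_b\cdots p_a$ and $p_1\cdots p_{b-1}$. Either way, the branch lengths become $a+1$ and $b-1$.

If $\mu\ne\lambda$, let $i$ be the first index at which they differ, and let $j>i$ be the next index at which their partial sums agree. Then $\mu_i<\lambda_i$ and $\mu_j>\lambda_j\ge\lambda_{j+1}\ge\mu_{j+1}$. So moving one unit from $\mu_j$ to $\mu_i$ gives a partition $\mu'\ne\mu$ with $\lambda\succeq\mu'\succeq\mu$, and the exchange above produces $C(\mu')$. Repeat until $\lambda$ is reached.
\end{proof}

The following variant of \cite[Lemma 7]{AiLan} comes from the standard device of adding dummy vertices in Hall's theorem. Here $\Gamma(Y)$ is the neighbourhood of $Y$.

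\begin{lemma}\label{lem:capacity}
Consider a bipartite graph with sides $P,Q$ and an integer $0\le t\le|P|$. Suppose that $|Y|\le2|\Gamma(Y)|$ and $|Y|\le|\Gamma(Y)|+t$ for all $Y\subseteq Q$. Then each vertex of $Q$ can be assigned to one of its neighbours so that every vertex of $P$ receives at most two vertices, and at most $t$ receive two.
\end{lemma}

\begin{proof}
Give each vertex of $P$ a twin with the same neighbours. Then add $|P|-t$ dummy vertices to the side $Q$, each joined to the $|P|$ new twins. Take a subset of this enlarged side, and let $Y$ be its intersection with $Q$. If it contains no dummy, it has $2|\Gamma(Y)|\ge|Y|$ neighbours. Otherwise it has $|\Gamma(Y)|+|P|\ge|Y|+|P|-t$ neighbours. By Hall's theorem, some matching covers $Q$ and all the dummies. The dummies leave only $t$ twins available to $Q$, so identifying each twin with its original gives the assignment.
\end{proof}

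\section{A shallow spanning claw}\label{sec:shallow}

\begin{lemma}\label{lem:interval}
Let an interval of a median order be the disjoint union of $X$, $Y$ and $Z$, where $Y\to X$. If it begins in $X$ and ends in $Y$, then $|Y|\le|Z|$ and $|X|\le|Z|$.
\end{lemma}

\begin{proof}
Cut the interval just before each vertex of $X$. Each piece begins with its only vertex of $X$, whose outneighbours in the piece all lie in $Z$. By (M), the piece has at least as many vertices in $Z$ as in $Y$. Summing gives $|Y|\le|Z|$. Symmetrically, cutting just after each vertex of $Y$ and applying (M) to the last vertex of each piece gives $|X|\le|Z|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structural}]
Let $v$ be the first vertex of a median order, and put $P=N^+(v)$, $Q=N^-(v)$ and $t=\floor{(n-3)/6}$. By (M), $|P|\ge(n-1)/2\ge t$. We check the hypotheses of Lemma~\ref{lem:capacity} for the bipartite graph of arcs from $P$ to $Q$.

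Let $Y\subseteq Q$ be nonempty, and let $I$ be the interval from $v$ to the last vertex of $Y$. Split $I\setminus Y$ into
\[
A=I\cap\Gamma_v(Y),\qquad X=\{v\}\cup\bigl((I\cap P)\setminus A\bigr),\qquad C=(I\cap Q)\setminus Y,
\]
and let $a,x,c,y$ be the sizes of $A,X,C,Y$. By the definition of $\Gamma_v(Y)$ we have $Y\to X$. Lemma~\ref{lem:interval} with $Z=A\cup C$, and (M) for the first vertex of $I$, give
\[
y\le a+c,\qquad x\le a+c,\qquad y+c+1\le x+a.
\]
Adding the last two inequalities yields $y+1\le2a$. Using the third and then the first, we find
\[
n\ge(x+a)+(y+c)\ge2(y+c)+1\ge4y-2a+1=6(y-a)+2(2a-y)+1\ge6(y-a)+3.
\]
Thus $y\le2a$ and $y\le a+t$. As $a\le|\Gamma_v(Y)|$, Lemma~\ref{lem:capacity} applies.

For each $p\in P$, follow the arc $v\to p$ by the vertices assigned to $p$. If there are two, both are outneighbours of $p$, so we may traverse them in the direction of the arc joining them. This gives a spanning claw with $|P|$ branches, all of length at most $3$, and at most $t$ of length $3$.
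\end{proof}

\section{The lower bound}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\lambda$ be a partition of $n-1$ with $k\le(5n+2)/12$ parts, and put $t=\floor{(n-3)/6}$. The integer $2k+t$ is at most $n-\frac16$, hence at most $n-1$. Given a tournament of order $n$, take the spanning claw $C(\mu)$ of Theorem~\ref{thm:structural}. For all $j$,
\[
\mu_1+\cdots+\mu_j\le\min\{3j,\ 2j+t,\ n-1\}.
\]
Now consider $\lambda_1+\cdots+\lambda_j$. For $j>k$ it equals $n-1$. For $j\le k$ it is at least $3j$ if $\lambda_j\ge3$, and at least $n-1-2(k-j)\ge2j+t$ if $\lambda_j\le2$. So $\lambda\succeq\mu$, and the tournament contains $C(\lambda)$ by Lemma~\ref{lem:dominance}.
\end{proof}

\section{The upper bound}\label{sec:upper}

We begin with the obstruction of \cite[Lemma 9]{AiLan}, proved here by a direct count.

\begin{lemma}\label{lem:obstruction}
If $v$ is the root of a spanning claw $C(\lambda)$ in a tournament, then $|Y|\le|\Gamma_v(Y)|+\exc(\lambda)$ for all $Y\subseteq N^-(v)$.
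\end{lemma}

\begin{proof}
No vertex of $Y$ has depth $1$ in the claw. Those of depth $2$ have distinct parents in $\Gamma_v(Y)$, and at most $\exc(\lambda)$ have greater depth.
\end{proof}

Fix $d\ge1$. Take three disjoint linearly ordered sets $V_0,V_1,V_2$, with indices read modulo $3$. Each $V_g$ consists of consecutive blocks $S_g,M_g,B_g$, in this order, with
\[
|S_g|=d,\qquad|M_g|=2d,\qquad|B_g|=3d+1.
\]
Direct the arcs inside $V_g$ from earlier to later vertices. Direct the arcs between $V_g$ and $V_{g+1}$ towards $V_{g+1}$, with two exceptions:
\begin{itemize}
\item[(i)] $B_{g+1}\to S_g$;
\item[(ii)] for $1\le i\le d$, the $i$th vertex of $S_{g+1}$ sends arcs to the first $i$ vertices of $M_g$.
\end{itemize}
This defines a tournament $T_d$ of order $18d+3$.

\begin{lemma}\label{lem:construction}
For every vertex $v$ of $T_d$ there is a set $Y\subseteq N^-(v)$ with $|Y|\ge|\Gamma_v(Y)|+d$.
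\end{lemma}

\begin{proof}
By symmetry assume that $v\in V_1$. Let $v$ be the $i$th vertex of its block, and let $E$ be the set of vertices preceding $v$ in $V_1$. Put
\[
Y=\begin{cases}
E\cup B_0&\text{if }v\in S_1,\\
E\cup M_0\cup B_0&\text{if }v\in M_1\cup B_1.
\end{cases}
\]
In both cases $Y\to V_1\setminus E$. Hence $Y\subseteq N^-(v)$, and $\Gamma_v(Y)$ contains only outneighbours of $v$ outside $V_1$. We count these.

If $v\in S_1$, they are $S_2\cup M_2$ and the first $i$ vertices of $M_0$. Moreover $Y\to S_2$, since $S_1\to S_2$ and, by (i), $B_0\to S_2$. So $|\Gamma_v(Y)|\le2d+i$, while $|Y|=3d+i$.

If $v\in M_1$, they are $M_2\cup B_2$ and, by (ii), at most $i-1$ vertices of $S_2$. So $|\Gamma_v(Y)|\le5d+i$, while $|Y|=6d+i$.

If $v\in B_1$, they are $V_2\cup S_0$. So $|\Gamma_v(Y)|\le7d+1$, while $|Y|=8d+i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Add to $T_d$ an arbitrary tournament on a set $W$ of $n-18d-3$ new vertices, with $V(T_d)\to W$. No arc leaves $W$. Therefore the root $v$ of any spanning claw lies in $T_d$, and the sets $\Gamma_v(Y)$ are the same as in $T_d$. By Lemmas~\ref{lem:obstruction} and \ref{lem:construction}, the claw has excess at least $d$.

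For $n\ge21$, take $d=\floor{(n-3)/18}\ge(n-20)/18$ and $k=\ceil{(n-d)/2}$. The $n$-vertex claw with $k$ branches whose lengths differ by at most one has excess $\max\{0,n-1-2k\}<d$, so it is avoidable. Hence
\[
u(n)\le k-1\le\frac{n-d-1}2\le\frac{17n+2}{36}.\qedhere
\]
\end{proof}

\begin{remark}
The tournament $T_1$ is the template of \cite[Table 1]{AiLan} with each vertex of weight $4$ replaced by a transitive tournament of order $4$. In the labels used there, the triples $(S_g;M_g;B_g)$ are $(1;6,3;7)$, $(5;10,9;4)$ and $(2;11,12;8)$. The $d$-fold blow-up of the template has $|B_g|=4d$. The staircase in (ii) allows $|B_g|=3d+1$, which accounts for the gain from $21d$ vertices to $18d+3$.
\end{remark}

\section{The two bottleneck parameters}\label{sec:bottleneck}

Ai and Lan \cite[Section 6]{AiLan} measure the reach of the two methods by parameters $\theta$ and $\sigma$. Let $\tau(T)$ be the least number of length-$3$ branches among the spanning claws of $T$ with no longer branch. Then $\theta$ is the upper limit of $\max_{|T|=n}\tau(T)/(n-1)$. The parameter $\sigma$ is the supremum of $\rho/w(V(H))$ over tournaments $H$ with positive integer vertex weights $w$, and numbers $\rho>0$, such that every vertex $v$ has sets $Y\subseteq N^-(v)$ and $Z\subseteq N^+(v)$ with $Y\to Z$ and $w(Y)-w(N^+(v)\setminus Z)\ge\rho$. They prove that $1/21\le\sigma\le\theta\le1/5$, and ask whether $\theta=1/5$ and whether $\sigma=\theta$.

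Theorem~\ref{thm:structural} gives $\theta\le1/6$, which answers the first question in the negative. Lemma~\ref{lem:construction}, with unit weights and $Z=N^+(v)\setminus\Gamma_v(Y)$, gives $\sigma\ge d/(18d+3)$ for every $d$. Together with their inequality $\sigma\le\theta$, this shows that
\[
\frac1{18}\le\sigma\le\theta\le\frac16.
\]
We do not settle the second question, and we make no claim that either endpoint is best possible.

\begin{thebibliography}{99}
\small\setlength{\itemsep}{0pt}

\bibitem{AiLan}
J. Ai and Y. Lan, \emph{Improved bounds for unavoidable claws in tournaments}, arXiv:2608.06073 (2026).

\bibitem{HavetThomasse}
F. Havet and S. Thomass\'e, \emph{Median orders of tournaments: a tool for the second neighborhood problem and Sumner's conjecture}, J. Graph Theory \textbf{35} (2000), 244--256.

\bibitem{Lu1991}
X. Lu, \emph{On claws belonging to every tournament}, Combinatorica \textbf{11} (1991), 173--179.

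\bibitem{Lu1993}
X. Lu, \emph{Claws contained in all $n$-tournaments}, Discrete Math. \textbf{119} (1993), 107--111.

\bibitem{Lu1996}
X. Lu, \emph{On avoidable and unavoidable trees}, J. Graph Theory \textbf{22} (1996), 335--346.

\bibitem{LuWangWong}
X. Lu, D.-W. Wang and C.-K. Wong, \emph{On avoidable and unavoidable claws}, Discrete Math. \textbf{184} (1998), 259--265.

\bibitem{Redei}
L. R\'edei, \emph{Ein kombinatorischer Satz}, Acta Litt. Sci. Szeged \textbf{7} (1934), 39--43.

\bibitem{SaksSos}
M. E. Saks and V. T. S\'os, \emph{On unavoidable subgraphs of tournaments}, in \emph{Finite and Infinite Sets (Eger, 1981)}, Colloq. Math. Soc. J\'anos Bolyai, vol. 37, North-Holland, Amsterdam, 1984, 663--674.

\end{thebibliography}
\end{document}
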